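\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theoremA}{Theorem}
\newtheorem{corA}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definitionA}{Definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newcommand{\F}{\mathcal F}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\e}{\epsilon}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\ad}{\operatorname{ad}}

\title{The order of $p$-groups containing pearls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S$ be a group of order $p^n$ and sectional rank $k$, with $p$ odd, that supports a saturated fusion system containing a pearl. Grazian proved that $n\le p-1$ unless $n=k+1$ or $k=p-1$. Outside these two cases we determine exactly which pairs $(k,n)$ occur, for each type of pearl, whenever $k\ge 3p/5$ or $n\le 4p/5$. For $k\ge 3p/5$ we obtain the sharp bound $3n\le 2p+k+\e$, where $\e=0$ for abelian pearls and $\e=1$ for extraspecial ones. A weaker bound is proved for the remaining values of $k$.
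\end{abstract}

\maketitle

\section*{Introduction}

Let $p$ be an odd prime. A saturated fusion system $\F$ on a finite $p$-group $S$ is generated by its automorphisms of $S$ and of the $\F$-essential subgroups. Grazian \cite{Gr} calls an essential subgroup a \emph{pearl} if it has order $p^2$ or is non-abelian of order $p^3$, and she shows that a pearl forces $S$ to have maximal class. Write $|S|=p^n$, let $k$ be the sectional rank of $S$, and for $n\ge4$ put $\gamma_1(S)=C_S(\gamma_2(S)/\gamma_4(S))$. Her main theorem \cite[Theorem 1]{Gr} divides the groups containing pearls into three classes:
\begin{enumerate}[(I)]
\item $n=k+1$, and $S$ has an elementary abelian maximal subgroup;
\item $k=p-1$, $n\ge p+1$ and $\gamma_1(S)=C_S(Z_2(S))$;
\item $k\ge3$, $k+3\le p\le 2k+1$ and $k+2\le n\le p-1$; here $S$ has exponent $p$, $\gamma_1(S)$ is non-abelian, and $p=2k+1$ forces the pearls to be abelian.
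\end{enumerate}
Grazian and Parker \cite{GP} later determined the essential subgroups of saturated fusion systems on groups of maximal class. They left open the question of which groups $S$ carry pearls.

In classes (I) and (II) the sectional rank is determined by $n$ and $p$. In class (III) it is not, and we ask which pairs $(k,n)$ arise there. In this class $p\ge7$, and all the pearls of $\F$ have the same type \cite[Theorem 3.15]{Gr}. We set $\e=0$ if they are abelian and $\e=1$ if they are extraspecial, and we write
\[\hat p=p+\e .\]

\begin{definitionA}
Fix $p\ge7$ and $\e\in\{0,1\}$. A pair $(k,n)$ \emph{occurs} if it comes from a saturated fusion system of class (III) with pearls of type $\e$. It is \emph{admissible} if either $(\e,k,n)=(0,p-3,p-1)$, or
\begin{equation}\label{range}
\tfrac{p-1}2+\e\le k\le n-2,\qquad n\le \hat p-2,
\end{equation}
and at least one of the following holds:
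\begin{enumerate}[(a)]
\item $k=\frac{p-1}2+\e$;
\item $n=k+2$, or else $\e=0$ and $n=k+3$ is even;
\item $n-k\equiv\e\pmod 2$ and $3n\le 2p+k+\e$;
\item $n+2k\le 2\hat p-2$ and $3n+k\le 3\hat p-1$.
\end{enumerate}
\end{definitionA}

\begin{theoremA}\label{main}
Let $p\ge7$ be a prime and let $\e\in\{0,1\}$.
\begin{enumerate}
\item Every admissible pair occurs.
\item If $(k,n)$ occurs and is not admissible, then it satisfies \eqref{range} and
\begin{equation}\label{region}
5n>4\hat p,\qquad 5k\le 3\hat p-5,\qquad 4n+2k\le 5\hat p-3 .
\end{equation}
\end{enumerate}
In particular, if $k\ge 3p/5$ or $n\le 4p/5$, then $(k,n)$ occurs if and only if it is admissible.
\end{theoremA}

This replaces the bound $n\le p-1$ by one that depends on $k$.

\begin{corA}\label{bound}
In class \textup{(III)} we have
\[n\le\max\Big\{\frac{2p+k+\e}3,\ \frac{5\hat p-2k-3}4\Big\},\]
and if $5k>3\hat p-5$ then $|S|\le p^{(2p+k+\e)/3}$. The value $n=(2p+k+\e)/3$ is attained whenever it is an integer and $\frac{p-1}2+\e\le k\le p-3$.
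\end{corA}

The examples recorded in \cite{Gr} for general $p$ come from Parker and Stroth \cite{PS}. Theorem \ref{main} supplies many more. When $\e=0$ and $n\le p-2$, they are simple and exotic by \cite[Theorem C]{GP}, which uses the classification of finite simple groups.

For $p\le13$ the answer is complete, because the second inequality in \eqref{region} then implies (a). For these primes every pair in the range \eqref{range} occurs, except when $(p,\e,k,n)$ is $(11,0,6,9)$, $(13,0,8,11)$ or $(13,1,8,12)$.

One would like a description with no excluded region, and we do not obtain one. The obvious guess, that only admissible pairs occur, is false: Example \ref{sporadic} gives a counterexample with $p=17$. We do not know whether $3n\le 2p+k+\e$ holds for every $k>\frac{p-1}2+\e$.

The proof passes to graded Lie algebras generated in degrees $1$ and $r=\hat p-n$. In characteristic zero these were classified for $r=2$ by Millionshchikov \cite{Mi}, and studied for larger $r$ by Barron, Kerner and Tvalavadze \cite{BKT}. The region \eqref{region} corresponds to algebras that are long compared with $r$. For general $r$, even the classification of the infinite-dimensional algebras in characteristic zero is, as far as we know, only conjectured \cite{BKT}. Relations of the form \eqref{anti}--\eqref{jacobi} below are also the classical tool for bounding the degree of commutativity of a group of maximal class; see \cite[Chapter 3]{LM} and \cite{VL}.

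\medskip
\emph{Organization of the paper.} Section 1 translates class (III) into Lie algebras, and Section 2 computes the sectional rank. Section 3 contains the main estimates, which concern abelian ideals of more than half the top degree in dimension. The examples are built in Section 4, and the proofs are completed in Section 5. Results of \cite{Gr} are numbered as in the arXiv version.

\section{Pearls and graded Lie algebras}

Throughout, $p\ge7$. We use the Lazard correspondence \cite[Chapter 10]{Kh}, which identifies the finite groups of exponent $p$ and class less than $p$ with the finite nilpotent Lie algebras over $\Fp$ of class less than $p$. Subgroups correspond to subalgebras. Automorphisms, commutator subgroups, centralizers and normalizers are preserved.

\begin{definition}
Let $2\le r\le M\le p-1$. An \emph{$(r,M)$-algebra} is a Lie algebra $L$ over $\Fp$ with a basis $x,e_r,\dots,e_M$ such that
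\[[x,e_a]=e_{a+1},\qquad [e_a,e_b]=c_{a,b}\,e_{a+b},\]
where $e_i=0$ for $i>M$. We put $V_j=\langle e_j,\dots,e_M\rangle$ and $V=V_r$.
\end{definition}

We call $a+b$ the \emph{degree} of $c_{a,b}$. Constants $c_{a,b}$, given for $a,b\ge r$ and $a+b\le M$, define an $(r,M)$-algebra exactly when
\begin{align}
&c_{a,b}=-c_{b,a},\label{anti}\\
&c_{a,b}=c_{a+1,b}+c_{a,b+1}&&(a+b<M),\label{pascal}\\
&c_{a,b}c_{a+b,d}+c_{b,d}c_{b+d,a}+c_{d,a}c_{d+a,b}=0&&(a+b+d\le M).\label{jacobi}
\end{align}
Multiplying all the constants by one non-zero scalar preserves these relations.

\begin{lemma}\label{toLie}
Let $\F$ and $S$ be of class \textup{(III)}. Then either $(\e,k,n)=(0,p-3,p-1)$, or $n\le\hat p-2$ and the Lie algebra of $S$ is an $(r,M)$-algebra with $V$ non-abelian, where $M=\hat p-2$ and $r=\hat p-n$.
\end{lemma}

\begin{proof}
By \cite[Theorem 3.14]{Gr} the following are equivalent in class (III): $\gamma_1(S)$ is extraspecial; $\gamma_1(S)\ne C_S(Z_2(S))$; $\e=0$ and $n=p-1$. If they hold, then $\gamma_1(S)$ has rank $n-2$, so $k=p-3$. Assume they fail. Then $r\ge2$, and $\gamma_1(S)$ is the centralizer of $\gamma_i(S)/\gamma_{i+2}(S)$ for all $2\le i\le n-2$ \cite[III.14.6]{Hu}.

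Let $L$ be the Lie algebra of $S$, let $V$ correspond to $\gamma_1(S)$, and let $\lambda$ generate $\Fp^\times$. By \cite[Lemma 3.4, Definition 3.10, Lemma 3.12]{Gr}, some automorphism $\varphi$ of $S$ acts as $\lambda^{-1}$ on $S/\gamma_1(S)$ and as $\lambda^{n-i-\e}$ on $\gamma_i(S)/\gamma_{i+1}(S)$ for $1\le i\le n-1$. With $\mu=\lambda^{-1}$ these eigenvalues are $\mu,\mu^r,\mu^{r+1},\dots,\mu^M$, and they are distinct.

Choose eigenvectors $x$ and $e_r$ for $\mu$ and $\mu^r$, and put $e_{a+1}=[x,e_a]$. Since $x\notin V$, the vector $e_a$ spans $\gamma_{a-r+1}(S)$ modulo the next term, and it has eigenvalue $\mu^a$. If $[e_a,e_b]\ne0$, then it is a multiple of some $e_m$ with $m>b$ and $m\equiv a+b\pmod{p-1}$. Both $m$ and $a+b$ lie in the interval $(b,b+p-1]$, so $m=a+b$.
\end{proof}

For the converse we use \cite[Proposition 5.1]{BLO}, in the following form. Let $G$ be a finite group with Sylow $p$-subgroup $S$, let $E\le S$, and let $K=\Out_G(E)\le\Gamma\le\Out(E)$. The fusion system $\F$ generated by $\F_S(G)$ and $\Gamma$ is saturated provided that:
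\begin{itemize}
\item $[\Gamma:K]$ is prime to $p$, and so is $|K\cap K^\alpha|$ for all $\alpha\in\Gamma\setminus K$;
\item $E$ is $p$-centric in $G$, and no proper subgroup of $E$ is $\F$-centric or essential in $G$.
\end{itemize}
This way of attaching a pearl is known; see \cite[Theorem 2.8]{Ol} and the introduction of \cite{GP}.

\begin{lemma}\label{fromLie}
Let $L$ be an $(r,M)$-algebra with $M=\hat p-2\ge 2r+1$. The corresponding group $S$ has order $p^{\hat p-r}$ and supports a saturated fusion system with a pearl of type $\e$.
\end{lemma}

\begin{proof}
Let $\mu$ generate $\Fp^\times$, let $\varphi$ be the automorphism $x\mapsto\mu x$, $e_a\mapsto\mu^ae_a$, and put $G=S\rtimes\langle\varphi\rangle$. The subgroup $E=\langle x\rangle+V_{p-2}$ is elementary abelian of order $p^2$ if $\e=0$, and extraspecial of order $p^3$ and exponent $p$ if $\e=1$. In both cases $\Out(E)=\mathrm{GL}_2(p)$.

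We have $C_L(x)=\langle x,e_M\rangle\le E$ and $N_L(E)=E+\langle e_{p-3}\rangle$. On $E/\Phi(E)$, the element $e_{p-3}$ induces a transvection and $\varphi$ induces $\mathrm{diag}(\mu,\mu^{-1})$. So $K=\Out_G(E)$ is a Borel subgroup of $\Gamma=\mathrm{SL}_2(p)$, and the first condition above holds.

Every proper subgroup of $E$ is $\F$-conjugate to a subgroup of $V_{p-2}$. The latter is centralized by $e_{p-3}$, so no such subgroup is $\F$-centric. Also $G$ has no essential subgroups, because $S$ is normal in $G$. Hence $\F$ is saturated. The $\F$-conjugates of $E$ are its $S$-conjugates and $\Out_\F(E)=\mathrm{SL}_2(p)$, so $E$ is a pearl.
\end{proof}

\section{The sectional rank}

In this section and the next, $L$ is an $(r,M)$-algebra with $V$ non-abelian, so that $M\ge2r+1$. We write $k$ for the sectional rank of the corresponding group. It is the largest value of $\dim H/[H,H]$ over the subalgebras $H$ of $L$.

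For $r\le j\le M$, let $m(j)$ be the largest $m\le M$ such that $c_{a,b}=0$ whenever $a,b\ge j$ and $a+b\le m$. Since $[V_j,V_j]$ is invariant under $\ad x$, it equals $V_{m(j)+1}$. Thus $V_j$ has rank $m(j)-j+1$.

Suppose that $m(j)<M$. By \eqref{pascal}, the constants $c_{a,b}$ of degree $m(j)+1$ with $a,b\ge j$ alternate in sign, so none of them is zero. As $c_{a,a}=0$, it follows that
\begin{equation}\label{even}
m(j)=2a\quad\text{for some $a\ge j$ with $c_{a,a+1}\ne0$.}
\end{equation}
In particular we can define $s\ge r$ by $m(r)=2s$.

The next lemma adapts the standard use of Borel's fixed point theorem to replace a subalgebra by an ideal.

\begin{lemma}\label{rank}
We have $k=\max_j\,(m(j)-j+1)$. In particular $M+1\le 2k$ and $k\le M-r$.
\end{lemma}

\begin{proof}
Let $H$ be a subalgebra. If $H$ contains some $x+y$ with $y\in V$, then $H$ is generated by two elements, because $\ad(x+y)$ acts on $V$ as a single Jordan block. So assume that $H\le V$.

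Extend scalars to an algebraic closure, and let $D=\ad x$. The pairs of subspaces $H_1\le H_0$ of $V$ with
\[[H_0,H_0]\le H_1,\qquad \dim H_0=\dim H,\qquad \dim H_1=\dim[H,H]\]
form a non-empty projective variety. We have $D^p=0$ and $[D^iV,D^jV]=0$ for $i+j\ge p$. Hence $\tau\mapsto\exp(\tau D)$ is an action of the additive group on $V$ by automorphisms.

By Borel's theorem some pair $(H_0,H_1)$ is fixed. Since $\exp D$ is a single Jordan block, $H_0=V_j$ for some $j$. The rank of $V_j$ is at least $\dim H_0/H_1=\dim H/[H,H]$. This proves the formula.

Finally, $V_{\lceil M/2\rceil}$ is abelian of dimension $\lfloor M/2\rfloor+1$, while $V$ is non-abelian of dimension $M-r+1$.
\end{proof}

We write $\Delta f(i)=f(i+1)-f(i)$. Intervals consist of integers, and integers are read modulo $p$ when used as scalars. The following is a finite counterpart, in characteristic $p$, of the theorem in \cite{BKT} on algebras whose first constants $c_{a,a+1}$ vanish.

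\begin{lemma}\label{late}
If $s\ge2r$, then $M<2s+2r$.
\end{lemma}

\begin{proof}
Suppose that $M\ge 2s+2r$. For $r\le a\le 2r-1$ we have $c_{a,s}=c_{a,s+1}=0$. So \eqref{jacobi}, applied to $(s,s+1,a)$, gives $c_{a,2s+1}=0$. By \eqref{pascal}, $c_{a,b}=0$ whenever $b\ge 2s+1$ and $a+b\le 2s+2r$.

The function $a\mapsto(-1)^ac_{a,m-a}$ on $[r,m-r]$ is a non-zero constant for $m=2s+1$. By \eqref{pascal} and induction, it is given by a polynomial of degree exactly $m-2s-1$ for all larger $m\le M$. For $m=2s+2r$ this polynomial has degree $2r-1$. It vanishes on $[r,2r-1]$ and on $[2s+1,2s+r]$, which is impossible.
\end{proof}

\section{Large abelian ideals}

In this section $\sigma$ and $N$ are integers with $\sigma>r$ and $2\sigma+1\le N\le M$, such that
\[c_{\sigma,\sigma+1}\ne0,\qquad c_{a,b}=0\ \text{ whenever $a,b>\sigma$ and $a+b\le N$}.\]
Thus $V_{\sigma+1}/V_{N+1}$ is abelian and $V_\sigma/V_{N+1}$ is not. Our aim is to bound
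\[z=N-2\sigma-1 .\]

Scale the constants so that $c_{\sigma,\sigma+1}=1$, and put $P_a(i)=c_{a,\sigma+1+i}$ for $0\le i\le\sigma+z-a$. Then $P_a=0$ for $a>\sigma$. By \eqref{pascal} we have $P_{a+1}=-\Delta P_a$, and so $P_\sigma=1$. Hence, for $0\le j\le \sigma-r$, the function
\[R_j=(-1)^jP_{\sigma-j}\]
is given by a polynomial of degree exactly $j$, with $R_0=1$ and $\Delta R_{j+1}=R_j$. The Jacobi identity for $e_a$, $e_b$ and $e_{\sigma+1+i}$ reads
\begin{equation}\label{module}
P_a(i+b)P_b(i)-P_b(i+a)P_a(i)=c_{a,b}P_{a+b}(i)
\end{equation}
for $0\le i\le\sigma+z-a-b$.

\begin{lemma}\label{easy}
We have $z\le\sigma-2$.
\end{lemma}

\begin{proof}
Otherwise \eqref{module} applies with $(a,b,i)=(\sigma-1,\sigma,0)$. It gives $R_1(\sigma)=R_1(0)$, although $R_1$ has degree $1$ and $0<\sigma<p$.
\end{proof}

\begin{lemma}\label{twos}
We have $z\le 2s$.
\end{lemma}

\begin{proof}
Suppose that $z\ge2s+1$, so that $s<\sigma$ by Lemma \ref{easy}. Write $R_1(i)=i+g$ and $y_i=i+1+g$. Let $a\ge r$ and $0\le i\le z-a$. Applying \eqref{module} to $(a,\sigma,i)$ and to $(a,\sigma-1,i+1)$ gives
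\[P_a(i+\sigma)=P_a(i),\qquad y_iP_a(i+\sigma)=(y_i+a)P_a(i+1).\]
Since $P_{a+1}(i)=P_a(i)-P_a(i+1)$, we deduce that
\begin{equation}\label{shift}
y_iP_{a+1}(i)=aP_a(i+1),\qquad (y_i+a)P_{a+1}(i)=aP_a(i).
\end{equation}

Let $i\in\{0,1\}$. Multiply \eqref{module} for $(s,s+1,i)$ by $y_i+s=y_{i+s}$. Use the second equation of \eqref{shift} at $(s,i)$ and the first at $(s,i+s)$. The left side becomes zero, so $(y_i+s)P_{2s+1}(i)=0$. Hence $P_{2s+1}(i_0)=0$ for some $i_0\in\{0,1\}$. By \eqref{shift} and induction on $h\le s+1$, the function $P_{2s+1-h}$ vanishes on $[i_0,i_0+h]$. In particular $P_s$ vanishes on $[i_0,i_0+s]$.

We now extend this run of zeros; compare \cite[Lemma 9]{IMS}. Suppose that $P_s$ vanishes on $[i,i+s]$ and that $i+s+1\le\sigma+z-s$. Then $P_s(i)=P_{s+1}(i)=0$, so \eqref{module} gives $P_{2s+1}(i)=0$. This says that $\Delta^{s+1}P_s(i)=0$, and therefore $P_s(i+s+1)=0$. Thus $P_s$ vanishes on $[i_0,\sigma+z-s]$, although its degree is $\sigma-s$.
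\end{proof}

The sharp estimate rests on a statement about polynomials.

\begin{lemma}\label{poly}
Let $3\le q\le\rho$ and $2\rho+q+1<p$. There are no polynomials $R_0=1,R_1,\dots,R_q=\beta$ over $\Fp$, with $\deg R_j=j$ and $\Delta R_{j+1}=R_j$, such that for all $0\le j\le q$
\begin{equation}
\beta(\rho+q-j+i)\,R_j(i)=\beta(i)\,R_j(i+\rho)\qquad(0\le i\le j).\tag{$H_j$}
\end{equation}
\end{lemma}

\begin{proof}
Suppose that such polynomials exist, and put $\sigma=\rho+q$. By $(H_0)$ we have $\beta(\sigma)=\beta(0)$.

\smallskip
\emph{Step 1: $\beta(0)\neq0$.} Otherwise let $e,f\ge1$ be least with $\beta(e)\ne0$ and $\beta(\sigma-f)\ne0$. Counting the zeros of $\beta$ in $[0,\sigma]$ gives $e+f\le q$. Put $j=e+f-1$.

For $e\le h\le j$, equation $(H_h)$ at $i=e$ gives $R_h(e+\rho)=0$. For $f\le h\le j$, equation $(H_h)$ at $i=h-f$ gives $R_h(h-f)=0$. Now use Newton's formulas
\[R_j(y+m)=\sum_h\binom mhR_{j-h}(y),\qquad R_j(y-m)=\sum_h(-1)^h\binom mhR_{j-h}(y-h),\]
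with $y=e+\rho$ and $y=e-1$ respectively. They show that $R_j$ vanishes on $[e+\rho,e+\rho+f-1]$ and on $[0,e-1]$. These are $j+1$ distinct zeros, a contradiction.

\smallskip
So we may put $u(i)=\beta(i)/\beta(0)$ and $v(i)=\beta(\sigma-i)/\beta(0)$. Then $u(0)=v(0)=1$, and $(H_j)$ becomes
\[v(j-i)R_j(i)=u(i)R_j(i+\rho).\]

\emph{Step 2: two model sequences.} Write $R_1(i)=i+g$, and consider
\[\text{(A)}\ \ R^*_j(i)=\binom{i+g}j,\qquad
\text{(B)}\ \ R^*_j(i)=\frac1\rho\bigg(\binom i{j+1}-\binom{i-\rho}{j+1}\bigg).\]
Both satisfy $R_0^*=1$ and $\Delta R^*_{j+1}=R^*_j$. Put
\[A_i(y)=(y+1)\cdots(y+i),\qquad B_i(y)=y(y-1)\cdots(y-i+1).\]
For $0\le i\le j$ we have
\begin{equation}\label{product}
R^*_j(i)=\kappa_jA_i(g_1)B_{j-i}(g_2),\qquad R^*_j(i+\rho)=\kappa_jA_i(g_3)B_{j-i}(g_4),
\end{equation}
where
\begin{align*}
&\kappa_j=1/j!, &&(g_1,g_2,g_3,g_4)=(g,\,g,\,g+\rho,\,g+\rho)&&\text{in model (A)},\\
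&\kappa_j=1/(j+1)!, &&(g_1,g_2,g_3,g_4)=(-\rho,\,-\rho-1,\,\rho,\,\rho-1)&&\text{in model (B)}.
\end{align*}
Since $j\le\rho$ and $\rho+j<p$, the numbers $A_j(g_1)$ and $A_j(g_3)$ are not both zero, and neither are $B_j(g_2)$ and $B_j(g_4)$. So if $R_j=R_j^*$, then $(H_j)$ at $i=j$ and at $i=0$ gives
\begin{equation}\label{uv}
u(j)=A_j(g_1)/A_j(g_3),\qquad v(j)=B_j(g_4)/B_j(g_2),
\end{equation}
with non-zero denominators.

Suppose that $R_h=R_h^*$ for all $h<j$, in one of the models. Then $R_j=R_j^*+\kappa$ for a constant $\kappa$. By \eqref{product} and \eqref{uv}, the polynomial $R^*_j$ satisfies $(H_j)$ for $0<i<j$. Therefore
\begin{equation}\label{kappa}
\kappa\,\big(v(j-i)-u(i)\big)=0\qquad(0<i<j).
\end{equation}

\emph{Step 3: $R_0,R_1,R_2$ follow one of the models.} The first two follow model (A). Suppose that $R_2$ does not. Then $u(1)=v(1)$ by \eqref{kappa}, that is, $(g+1)/(g+1+\rho)=(g+\rho)/g$. Hence
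\[g=-\frac{\rho+1}2,\qquad u(1)=v(1)=\frac{1-\rho}{1+\rho}.\]
So $R_1$ also follows model (B). There are constants $\eta$ and $\kappa'$ with
\[R_2(i)=\frac{(2i-2-\rho)^2+\eta}8,\qquad R_3(i)=O(2i-3-\rho)+\kappa',\]
where $O(y)=y(y^2+3\eta-1)/48$. For $R_2$, model (A) is the case $\eta=-1$ and model (B) is the case $\eta=(\rho^2-4)/3$.

Equation $(H_2)$ at $i=0$ and $i=2$ gives
\[u(2)=v(2)=\frac{(\rho-2)^2+\eta}{(\rho+2)^2+\eta}.\]
The denominator is non-zero, since otherwise the numerator would vanish too, and the two differ by $8\rho$. Adding the equations $(H_3)$ at $i=1$ and $i=2$ eliminates $\kappa'$ and leaves $u(2)O(\rho+1)+u(1)O(\rho-1)=0$. Thus
\begin{multline*}
(\rho+1)^2\big((\rho-2)^2+\eta\big)(\rho^2+2\rho+3\eta)\\
=(\rho-1)^2\big((\rho+2)^2+\eta\big)(\rho^2-2\rho+3\eta).
\end{multline*}
The difference of the two sides is $4\rho(\eta+1)(3\eta-\rho^2+4)$. As $\eta\ne-1$, the polynomial $R_2$ follows model (B).

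\smallskip
\emph{Step 4: every $R_j$ follows that model.} Let $j\ge3$, assume this for smaller indices, and suppose that $\kappa\ne0$ in \eqref{kappa}. Then $u(i)=v(j-i)$ for $i=1,2$.

These values are non-zero. In model (B) this holds because $\rho\ge3$. In model (A), the equations $A_i(g)=B_{j-i}(g+\rho)=0$ would make $\rho$ congruent to an element of $[1,j-1]$. So $u(2)/u(1)=v(j-2)/v(j-1)$, which by \eqref{uv} means that
\[(g_1+2)(g_4-j+2)-(g_3+2)(g_2-j+2)=0.\]
The left side equals $\rho j$ in model (A) and $2\rho(j+1)$ in model (B). This is a contradiction, so $\kappa=0$.

\smallskip
\emph{Step 5: conclusion.} We now have $\beta=R_q^*$. We compute $u(1)$ and $v(1)$ from their definitions using \eqref{product}, and compare with \eqref{uv}. In model (A) this gives
\[\frac{g+1}{g+1-q}=\frac{g+1}{g+1+\rho},\qquad \frac{g+\rho}{g+\rho+q}=\frac{g+\rho}g .\]
Since $\rho+q\ne0$, we get $g=-1$ and $g=-\rho$, which is impossible. In model (B) it gives $(1-\rho)/(-\rho-q)=(1-\rho)/(1+\rho)$. So $p$ divides $2\rho+q+1$, which is again impossible.
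\end{proof}

\begin{lemma}\label{sharp}
Let $\rho=\max\{r,\lceil\sigma/2\rceil\}$. Then either $z<\rho$, or $z=\rho$ and $\sigma=\rho+2$.
\end{lemma}

\begin{proof}
If $\sigma\le\rho+2$, this follows from Lemma \ref{easy}. So let $q=\sigma-\rho\ge3$, note that $q\le\rho$, and suppose that $z\ge\rho$. Then $2\rho+q+1\le N<p$.

Apply \eqref{module} with $a=\rho$ and $b=\sigma-j$, where $0\le i\le j\le q$. Its right side vanishes, since either $a+b>\sigma$ or $a=b$. As $P_\rho=\pm R_q$, we obtain the equations $(H_j)$. This contradicts Lemma \ref{poly}.
\end{proof}

\section{Examples}

From now on $M=\hat p-2$ and $r=\hat p-n$. In these terms \eqref{range} says that $r\ge2$, $M+1\le2k$ and $k\le M-r$. These inequalities imply $M\ge 2r+1$ and $k\ge r+1$. Conditions (a)--(d) become:
\begin{enumerate}[(a)]
\item $k=\lfloor M/2\rfloor+1$;
\item $k=M-r$, or else $M$ and $r$ are odd and $k=M-r-1$;
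\item $k\equiv r+1\pmod 2$ and $k\ge M+2-3r$;
\item $2k\le M+r$ and $k\le 3r-1$.
\end{enumerate}
The inequalities \eqref{region} become
\begin{equation}\label{region2}
5r\le M+1,\qquad 5k\le 3M+1,\qquad 2k\le M+4r-1 .
\end{equation}

Conditions (c) and (d) are realized by algebras in which $V$ has class two. In characteristic zero, algebras of this kind appear in \cite{Mi,BKT} as iterated central extensions.

\begin{lemma}\label{classtwo}
Let $t$ and $z$ be integers with
\[0\le z<t\le M-2r,\qquad t\equiv M\not\equiv z\pmod2,\qquad t+z+1\le 2r.\]
Suppose that $t=z+1$ or $3t\le M+2$. Then some $(r,M)$-algebra with $V$ non-abelian has sectional rank
\[\max\{M+1-t-r,\ (M+z+1)/2\}.\]
\end{lemma}

\begin{proof}
Put $s=(M-t)/2$, $\sigma=(M-z-1)/2$ and $r_0=(t+z+1)/2$. Then $r_0\le r\le s\le\sigma$ and $r_0\le t$. The polynomial
\[Q(a)=\prod_{j=r_0}^{t-1}(a-j)(M-a-j)\prod_{j=\sigma+1}^{M-\sigma-1}(a-j)\]
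has degree $t-1$ and satisfies $Q(M-a)=(-1)^zQ(a)$. Define
\[Q_m=(-\Delta)^{M-m}Q,\qquad c_{a,b}=(-1)^aQ_{a+b}(a).\]
Then \eqref{pascal} holds. Relation \eqref{anti} holds in degree $M$, and hence in every degree.

We have $Q_m=0$ for $m\le2s$, and $\deg Q_m=m-2s-1$ for $m>2s$. The value $Q_m(a)$ is a linear combination of $Q(a),\dots,Q(a+M-m)$. So $Q_m$ vanishes on
\begin{equation}\label{zeros}
[r_0,\ m-2s-1]\quad\text{and}\quad[2s+1,\ m-r_0].
\end{equation}
Thus $c_{a,b}=0$ if $a+b\le 2s$, and also if $a\ge2s+1$. Every term of \eqref{jacobi} is therefore zero, and we have an $(r,M)$-algebra.

For $j\le s$ we have $m(j)=2s$, so the largest rank among these $V_j$ is $2s+1-r=M+1-t-r$. The ideal $V_{\sigma+1}$ is abelian, because $Q$ vanishes on $[\sigma+1,M-\sigma-1]$. Its dimension is $(M+z+1)/2=r_0+s$. By Lemma \ref{rank} it remains to show that $V_j$ has rank at most $r_0+s$ for $j>s$.

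This is clear if $2j>M$. Otherwise $m=m(j)\ge 2j$, and $Q_m$ is a non-zero polynomial vanishing on $[j,m-j]$. If the intervals \eqref{zeros} are non-empty, then $t>r_0$, so $t\ne z+1$ and hence $t\le s+1$. In that case $m-2s-1\le t-1<j$, so the three intervals are disjoint. In either case, counting zeros gives
\[(m-2j+1)+2(m-2s-r_0)\le m-2s-1 .\]
This says that $m-j+1\le r_0+s$.
\end{proof}

\begin{lemma}\label{exist}
If \eqref{range} and one of \textup{(a)--(d)} hold, then some $(r,M)$-algebra has sectional rank $k$.
\end{lemma}

\begin{proof}
We compute sectional ranks by Lemma \ref{rank}.

(a) Take the truncated Witt algebra with basis $w_1,w_r,\dots,w_M$ and $[w_a,w_b]=(b-a)w_{a+b}$. Put $x=w_1$ and $e_a=(a-2)!\,w_a$. Here $m(j)=\min\{2j,M\}$, so the sectional rank is $\lfloor M/2\rfloor+1$.

(b) Let $c_{r,b}=-c_{b,r}=1$ for $b>r$, and let all other constants be zero. This is the familiar metabelian algebra. Here $V$ has rank $r+1$ and $V_{r+1}$ is abelian, so the sectional rank is $M-r$.

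If $M$ and $r$ are odd and $k=M-r-1$, then $M\ge2r+3$. Add $(-1)^a$ to each constant $c_{a,M-a}$ of the algebra just defined. Relations \eqref{anti} and \eqref{pascal} persist. Among triples of distinct indices, \eqref{jacobi} is affected only for $(r,b,d)$ with $b+d=M-r$. There it reads $(-1)^{r+b}-(-1)^{r+d}=0$, which is true because $M-r$ is even. Now $m(r)=2r$ and $m(r+1)=M-1$, so the sectional rank is $M-r-1$.

(c) Apply Lemma \ref{classtwo} with $t=M+1-r-k$, and with $z\in\{0,1\}$ of parity opposite to $M$. We have $1\le t\le M-2r$, $t\equiv M\pmod 2$ and $t\le2r-1$. By parity, $z<t$ and $t+z+1\le 2r$. Also $2t\le M+1-2r\le M-t$. The resulting sectional rank is $\max\{k,\lfloor M/2\rfloor+1\}=k$.

(d) Here $k\ge M+1-k\ge M+2-3r$. By (c) we may therefore assume that $k\equiv r\pmod2$, so that $r+2\le k\le 3r-2$. Apply Lemma \ref{classtwo} with
\[z=2k-M-1,\qquad t=\max\{z+1,\ M+2-r-k\}.\]
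The parities are correct, and $t\le M-2r$ because $r+2\le k\le M-r$. If $t=z+1$, then $t+z+1\le2r$ because $2k\le M+r$. Otherwise $t+z+1=k+2-r\le2r$, and $2t=M+3-z-2r\le M+2-t$. The resulting sectional rank is $(M+z+1)/2=k$.
\end{proof}

\begin{example}\label{sporadic}
Let $p=17$, $\e=0$, $r=3$ and $M=15$. For $a<b$ define $c_{a,b}$ by the table below, and extend by \eqref{anti}.
\[\begin{array}{c|rrrrrrrrr}
a\backslash b&4&5&6&7&8&9&10&11&12\\\hline
3&10&10&4&-2&-5&-5&-2&4&10\\
4&&6&6&3&0&-3&-6&-6&\\
5&&&3&3&3&3&0&&\\
6&&&&0&0&3&&&\\
7&&&&&-3&&&&
\end{array}\]
Relation \eqref{pascal} can be read off the table. Relation \eqref{jacobi} has to be checked for $(3,4,d)$ with $5\le d\le8$, and for $(3,5,6)$, $(3,5,7)$ and $(4,5,6)$. In all seven cases it holds over $\mathbb Z$.

For $j=3,\dots,8$ the values of $m(j)$ are $6,8,10,14,14,15$, so $k=9$. By Lemma \ref{fromLie} the pair $(k,n)=(9,14)$ occurs. It satisfies none of (a)--(d).
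\end{example}

\section{Proof of Theorem \ref{main}}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
The triple $(\e,k,n)=(0,p-3,p-1)$ is realized by the systems of Parker and Stroth \cite{PS}; see also \cite[Theorem B]{GP}. Every other admissible pair is realized by Lemmas \ref{exist} and \ref{fromLie}. The resulting systems lie in class (III), because $n\ge k+2$ and $k\le p-3$. This proves (1).

For (2), let $(k,n)$ be a pair that occurs and is not admissible. By Lemma \ref{toLie} it comes from an $(r,M)$-algebra with $V$ non-abelian, and \eqref{range} holds by Lemma \ref{rank}. So (b), (c) and (d) all fail, and we must prove \eqref{region2}. Let $j$ be least such that $k=m(j)-j+1$.

\smallskip
Suppose first that $j=r$. Then $k=2s+1-r$ has the parity required in (c). Since (c) fails, $M\ge k+3r-1=2s+2r$. Lemma \ref{late} gives $s<2r$, so $k\le3r-1$ and $M\ge 2k$. This contradicts Lemma \ref{rank}.

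Hence $j>r$. Put $\sigma=j-1$ and $N=m(j)$, so that $k=N-\sigma$. By the minimality of $j$ we have $m(\sigma)\le N-2$. So $m(\sigma)=2a$ with $a\ge\sigma$ and $c_{a,a+1}\ne0$, by \eqref{even}. If $a>\sigma$ then $N=m(j)\le 2a$, which is false. Therefore $c_{\sigma,\sigma+1}\ne0$ and $N\ge2\sigma+2$.

\smallskip
Suppose next that $\sigma=r$. Since (b) fails, $N<M$, and so $N$ is even. If $N\le3r+1$, then $k\le2r+1\le 3r-1$ and $2k\le N+1+r\le M+r$, which is (d). Thus $d=N-2r\ge r+2$.

By \eqref{pascal} and scaling, we may assume that $c_{r,b}=1$ for $r<b\le N-r$. There is also a constant $\kappa\ne0$ such that, for $a,b>r$,
\[c_{a,b}=\begin{cases}(-1)^a\kappa&\text{if }a+b=N+1,\\ (-1)^a\kappa\,(N/2+1-a)&\text{if }a+b=N+2\le M.\end{cases}\]
The second formula follows from the first, from \eqref{pascal} and from $c_{a,a}=0$.

Relation \eqref{jacobi} for $(r,r+1,d)$ gives $c_{2r+1,d}+c_{r+1,d+r}=0$, so $r$ is odd. If $M\ge N+2$, then the same relation for $(r,r+1,d+1)$ gives
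\[0=c_{2r+1,d+1}+c_{r+1,d+r+1}=r\kappa,\]
which is false. So $M=N+1$ is odd and $k=M-r-1$. This is (b), a contradiction.

\smallskip
We conclude that $\sigma>r$, so Section 3 applies. With $z=N-2\sigma-1$ we have
\[k=\sigma+z+1,\qquad 2k=N+z+1 .\]
We claim that $5k\le3M+1$. Let $\rho$ be as in Lemma \ref{sharp}, and consider its two alternatives.

Assume that $z<\rho$. If $\sigma<2r$, then $\rho=r$, so $2k\le M+r$ and $k\le3r-1$, which is (d). Hence $\sigma\ge2r$ and $2z\le\sigma-1$. It follows that
\[5k=5\sigma+5z+5\le 6\sigma+3z+4=3N+1\le 3M+1 .\]

Assume instead that $z=\rho=\sigma-2$. Then $\sigma\ge4$, $N=3\sigma-1$ and $k=2\sigma-1$. Moreover $r=\sigma-2$ unless $\sigma=5$. If $N=M$, then $p+\e=3\sigma+1$. As $p$ is prime, $\e=0$ and $\sigma$ is even. Then $r$ is even and $k=2r+3\ge7=M+2-3r$, which is (c). Hence $M\ge3\sigma$. If $\sigma\ge7$, then $2k=4r+6\le M+r$ and $k=2r+3\le3r-1$, which is (d). So $\sigma\le6$, and $5k=10\sigma-5\le9\sigma+1\le3M+1$. The claim is proved.

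\smallskip
If $5r\ge M+2$, the claim gives $5k\le15r-5$ and $10k\le 5M+5r$, which is (d). Hence $5r\le M+1$.

It remains to prove that $2k\le M+4r-1$. If $s<2r$, then Lemma \ref{twos} gives $2k=N+z+1\le M+4r-1$. If $s\ge2r$, then Lemmas \ref{rank} and \ref{late} give $k\ge2s+1-r\ge M+2-3r$. Together with the claim, this yields
\[3(M+4r-1)\ge7M+5-4k\ge6k .\]
This establishes \eqref{region2} and completes the proof.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{bound}}]
The inequality $3n\le2p+k+\e$ holds for the triple $(0,p-3,p-1)$ and under (c). It holds under (b) because $n\le\hat p-2$, and under (d) because $2k\ge p-1+2\e$.

Under (a) we have $4n+2k\le5\hat p-8$. Moreover, (a) is compatible with $5k>3\hat p-5$ only for $(p,\e,k,n)=(7,1,4,6)$, which satisfies (b). Both upper bounds now follow from Theorem \ref{main}(2).

Finally, suppose that $3n=2p+k+\e$ with $\frac{p-1}2+\e\le k\le p-3$. Then $n\ge k+2$ and $n-k\equiv\e\pmod2$. Either $n\le\hat p-2$, so that (c) applies, or $(\e,k,n)=(0,p-3,p-1)$. In both cases the pair is admissible, so it occurs.
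\end{proof}

\end{document}
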